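\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}
\title{Emergent charge-flux duality at a percolative quantum Hall liquid to
insulator transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reflection symmetry of the non-linear current-voltage
characteristics near the quantum Hall liquid to insulator transition can arise
without any duality in the microscopic dynamics. The setting is an incoherent
network of $\nu=1/k$ puddles, in which liquid necks have a critical current
and insulating barriers have a threshold voltage. The two kinds of junction
have random and unrelated characteristics. Near the percolation threshold and
at small drive, the macroscopic response depends only on the smallest critical
current $I_*$ and the smallest threshold voltage $V_*$. The curves on the two
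sides of the transition become mirror images, and the critical curve becomes
Ohmic with resistivity $V_*/I_*$, although no junction is Ohmic.
\end{abstract}
\maketitle

A quantum Hall (QH) liquid and the insulator next to it have little in common
microscopically. At filling factor $\nu=1/3$ the first dissipates by moving
fractionally charged vortices, and the second by moving electrons. It was
therefore a surprise when Shahar, Tsui, Shayegan, Shimshoni and Sondhi
\cite{Shahar} found that the non-linear $I$--$V_{xx}$ curves of the two phases
are reflections of each other about a linear critical curve, while the Hall
voltage stays linear and quantized. Using the composite boson picture
\cite{KLZ}, they read this as evidence that bosons and vortices have the same
dynamics.

Much of the later theory takes such a symmetry as its starting point and
derives the non-linear response from it \cite{SSS,BD}. Ref.~\cite{SSS}
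proposed that microscopic asymmetries are irrelevant at the transition, with
support from linear response numerics on free electrons \cite{Huo}. Composite
fermion theories have since produced the symmetry at mean field level
\cite{GF,KKR}. For the fractional transition, Goldman and Fradkin \cite{GF}
leave open whether it survives gauge fluctuations and disorder.

A second line of work treats the sample as an incoherent mixture of the two
phases. This explains the quantized Hall resistivity, both in linear response
\cite{Ruzin} and, in the puddle network of Shimshoni and Auerbach (SA)
\cite{SA}, at any current. The longitudinal symmetry has been harder. Planar
duality \cite{Dykhne} extends to non-linear media \cite{LK}, but it relates a
mixture to itself only if the two constituents are already dual. SA noted that
their network would show the reflection symmetry if the characteristic of a
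liquid neck were the inverse function of that of a barrier. Theories of single
junctions give no such relation, and SA left this as an open problem.

In this letter we show that no such relation is needed when the junctions have
thresholds. Percolation itself removes the difference between necks and
barriers. The argument uses no mean field or effective medium approximation.
To our knowledge it is the first derivation of the non-linear reflection
symmetry in a model that does not possess it microscopically.

\medskip\noindent{\bf Puddle Network and Reflection Symmetry:}
We place puddles of $\nu=1/k$ liquid on the sites of a square lattice of unit
spacing, depleted regions on its faces, and junctions on its bonds. The edge
channel between puddle $x$ and face $\alpha$ has potential $\mu_{x\alpha}$ and
carries a current $\mu_{x\alpha}/R_H$, where $R_H=kh/e^2$. Consider the
junction from $x$ to $y$, with $\alpha$ on its left and $\beta$ on its right.
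By charge conservation its current and longitudinal voltage are
\begin{equation}
R_HI=\mu_{x\alpha}-\mu_{x\beta}=\mu_{y\alpha}-\mu_{y\beta},\qquad
V=\mu_{x\alpha}-\mu_{y\alpha}=\mu_{x\beta}-\mu_{y\beta}.
\end{equation}
Thus $I$ and $V$ obey Kirchhoff's laws \cite{SA}, and we can write
\begin{equation}
V=u_x-u_y,\qquad I=\psi_\alpha-\psi_\beta,\qquad
\mu_{x\alpha}=u_x+R_H\psi_\alpha . \label{pot}
\end{equation}

Each bond is independently {\em open} (a neck) with probability $p$, and {\em
closed} (a barrier) otherwise. The magnetic field tunes $p$. Each bond also
draws, independently, a neck curve and a barrier curve from two fixed
distributions, and obeys the one appropriate to its state. We call this pair of
distributions an {\em ensemble}, and assume three things about it.
\begin{enumerate}
\item Each curve is an unbroken, odd, non-decreasing curve in the $(I,V)$
plane. Horizontal and vertical pieces are allowed.
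\item A neck has $V=0$ up to a critical current, and a barrier has $I=0$ up to
a threshold voltage. The essential infima $I_*$ and $V_*$ of these two random
thresholds are positive.
\item For some $\Lambda\geq1$, in units where $I_*=V_*=1$, all curves satisfy
\begin{equation}
|V|\leq\Lambda(1+|I|),\qquad |I|\leq\Lambda(1+|V|). \label{growth}
\end{equation}
\end{enumerate}
Nothing relates the two distributions. Identical necks whose voltage jumps at
the critical current may, for example, be combined with widely varying barriers
whose current sets in quadratically.

A {\em steady state} is a solution on the infinite lattice that is stationary,
{\em i.e.} a translation covariant function of the disorder, and has finite
mean square. The means of $V$ and $I$ on horizontal and vertical bonds form
vectors $\bE$ and $\bJ$. Here $\bJ$ is the current density and $\bE$ is the
field seen by the composite bosons. Put
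\begin{equation}
\rho_c=V_*/I_*,\qquad \bS=\bE+\rho_c\bJ .
\end{equation}
We will see that each $\bS$ belongs to exactly one pair
$(\bE_p(\bS),\bJ_p(\bS))$. So $\bS$ parametrizes the macroscopic
characteristic, including its flat parts. Let $\xi(p)=\xi(1-p)$ be the
percolation correlation length \cite{fnxi}, which diverges at $p=1/2$.

Our result is the following. {\em For every ensemble, as $p\to1/2$ and
$\bS\to0$ in any manner:}

a) {\em Current and voltage trade places between $p$ and $1-p$,}
\begin{equation}
\bE_{1-p}(\bS)=\rho_c\bJ_p(\bS)+o(|\bS|),\qquad
\rho_c\bJ_{1-p}(\bS)=\bE_p(\bS)+o(|\bS|). \label{main}
\end{equation}

b) {\em At $p=1/2$ the response is Ohmic and isotropic,
$\bE=\rho_c\bJ+o(|\bJ|)$.}

c) {\em Any two ensembles with the same $I_*$ and $V_*$ have the same
$\bE_p(\bS)$, up to $o(|\bS|)$.}

d) {\em The curves with $p\neq1/2$ remain strongly non-linear. There are
constants $c,C>0$ such that, for $p<1/2$, $\bJ=0$ when $|\bS|\leq cV_*/\xi$ and
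$\bJ\neq0$ when $|\bS|\geq CV_*/\xi$. For $p>1/2$ the same holds with $\bE$ in
place of $\bJ$.}

Statement d) is essentially known from the theory of first passage times and
flow networks \cite{CCD,CC}. We include it because it shows that
Eq.~(\ref{main}) covers the whole non-linear region $|\bS|\sim V_*/\xi$.

The mechanism is as follows. A critical cluster conducts through many singly
connected bonds in series \cite{Coniglio}, so its capacity is set by the
weakest necks. Any voltage is shared among many of these, and each stays close
to threshold. A junction that dissipates well above threshold must instead be
the center of six percolation arms, and such points are too rare to matter. The
closest precedent we know is the theorem of Damron, Hanson and Lam \cite{DHL}
that the leading cost of a single optimal path at criticality depends only on
the smallest positive weight; see also Ref.~\cite{Yao}. Here we must control a
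finite density of interacting current and voltage paths, uniformly in $p$. The
next five sections give the proof.

\medskip\noindent{\bf Duality and Percolation Estimates:}
We now set $I_*=V_*=1$ and take $p\in[1/3,2/3]$. The letters $c,C$ denote
positive constants that depend at most on $\Lambda$. Angular brackets denote
the disorder average, and a bar denotes the average of a bond quantity summed
over the two bonds per site. Our assumptions give
\begin{equation}
|V|\leq VI+2\Lambda\,{\bf 1}_{\rm closed},\qquad
V^2\leq\Lambda^2+2\Lambda VI, \label{elem}
\end{equation}
and the same with $V\leftrightarrow I$ and open $\leftrightarrow$ closed.

For each junction let $w(V)=\int_0^VI\,dV$ and $w^*(I)=\int_0^IV\,dI$. Then
$w+w^*\geq VI$, with equality exactly on the junction's curve. Let $W(\bE)$ be
the minimum of $\overline{w(V)}$ over stationary curl free $V$ of mean $\bE$.
Let $U(\bJ)$ be the minimum of $\overline{w^*(I)}$ over stationary divergence
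free $I$ of mean $\bJ$. We use two standard facts \cite{JKO}. Any such $V$ and
$I$ satisfy $\overline{VI}=\bE\cdot\bJ$. Also, since the functionals are convex
with quadratic growth, the minima are attained and each minimizer is part of a
steady state.

It follows that $W(\bE)+U(\bJ)\geq\bE\cdot\bJ$, with equality exactly for
steady states, and that $W$ and $U$ are Legendre transforms of each other. The
macroscopic characteristic is therefore $\bJ\in\partial W(\bE)$, and
$\bE_p(\bS)$ is the unique minimizer of $W(\bE)+|\bE-\bS|^2/2$. As
$\bE\cdot\bJ\geq0$, we have $|\bE_p(\bS)|\leq|\bS|$. For two ensembles, adding
the strong convexity inequalities at the two minimizers gives
\begin{equation}
|\bE_p(\bS)-\bE'_p(\bS)|^2\leq2\sup_{|\bE|\leq|\bS|}|W(\bE)-W'(\bE)|.
\label{stab}
\end{equation}

Rotating every bond by $90^\circ$ and exchanging $V$ with $I$ preserves
Kirchhoff's laws. It produces the network at $1-p$ of the {\em dual ensemble},
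whose necks are the reflected barriers and whose barriers are the reflected
necks. This ensemble obeys our assumptions. Marking it with a star and using
the square symmetry of the disorder, we have the exact relation
\begin{equation}
\bE^*_{1-p}(\bS)=\bJ_p(\bS)=\bS-\bE_p(\bS). \label{dual}
\end{equation}
Hence a) follows from c), applied to an ensemble and its dual, and b) is the
case $p=1/2$ of a). It remains to prove c) and d).

Distances on the lattice are measured in the maximum norm, and $A(r,R)$ is the
annulus of sites with $r<|x|\leq R$. A {\em crossing} of it is a self-avoiding
open path from its inner to its outer boundary. A {\em closed dual path} is a
path on the faces that crosses only closed bonds. We need the following known
results. The first two hold uniformly in $p$ on scales up to $\xi$
\cite{Kesten,Nolin}.

(P1) A rectangle of aspect ratio at most 2 is traversed in either direction by
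an open path with probability at least $c$, and likewise by a closed dual path.
Consequently $A(r,R)$ has a crossing with probability at most $C(r/R)^\theta$,
for some $\theta>0$.

(P2) The probability that $A(r,R)$ is traversed by five disjoint arms, in the
cyclic order open, open, closed dual, open, closed dual, is at most $C(r/R)^2$
\cite{KSZ}.

(P3) The probability that several events occur on disjoint sets of bonds is at
most the product of their probabilities \cite{Reimer}.

(P4) Let $T(x,y)$ be the least number of closed bonds on a path from $x$ to
$y$. For $p<1/2$, almost surely $\liminf_{|y|\to\infty}T(0,y)/|y|\geq c/\xi$
\cite{CCD}.

The first half of d) follows from (P4). For $p<1/2$ and $|\bE|\leq c/\xi$, with
$c$ small enough, the function $u_x=\min_y[T(x,y)-\bE\cdot y]$ is finite and
$u_x+\bE\cdot x$ is stationary. Its voltages therefore have mean $\bE$. They
vanish on open bonds and are at most 1 in size on closed ones, so together with
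$I=0$ they form a steady state. Eq.~(\ref{dual}) gives the case $p>1/2$.

\medskip\noindent{\bf Distribution of the Dissipation:}
We first show that the dissipation cannot concentrate in rare regions. Fix a
steady state and a power of two $\ell$ with $16\leq\ell\leq\xi$. Group the
bonds, by their midpoints, into $\ell\times\ell$ cells centered at $\ell z$,
$z\in\mathbb{Z}^2$. Let $d_z=\sum VI$ be the power in cell $z$, so that
$\langle d_z\rangle=\ell^2\bE\cdot\bJ$. Let $D_z$ be the power in the
$5\times5$ block of cells around $z$. Let $R_z$ be the closed annular region
between the squares of half-sides $\ell$ and $3\ell/2$ centered at $\ell z$.

{\em There is a circuit going around $R_z$ on which $\sum|V|\leq g_z$, and a
dual circuit going around $R_z+(\frac12,\frac12)$ across which
$\sum|I|\leq g_z$. Here}
\begin{equation}
g_z=C(1+D_z+Y_z)^{1/2}, \label{g}
\end{equation}
{\em and $Y_z\geq0$ is stationary with $\langle Y_z^2\rangle\leq C$.}

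To see this, let $n\leq\ell/2$ be a power of two. Cut $R_z$ into $n$ concentric
rings of width $\ell/2n$, and tile each ring with squares. Join the opposite
sides of each square in both directions, and traverse each pair of consecutive
squares lengthwise, always using as few closed bonds as possible. These paths
contain a circuit in every ring.

The number of closed bonds on one such path equals, by planar duality, the
maximal number of bond-disjoint closed dual paths that block it. By (P1) and
(P3) this is at least $m$ with probability at most $(1-c)^m$. The total $N_n$
is a sum of at most $Cn^2$ such variables, which can be sorted into a bounded
number of families, each consisting of independent variables. H\"older's
inequality gives $\langle\exp(cN_n)\rangle\leq\exp(Cn^2)$. Hence, for $C'$
large enough, $Y=\max_n(N_n-C'n^2)_+$ has an exponential tail, uniformly in
$\ell$ and $p$.

A bond lies in at most two rings. By Eq.~(\ref{elem}) the best of the $n$
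circuits therefore has
\[
\sum|V|\leq\big[2D_z+2\Lambda(C'n^2+Y)\big]/n .
\]
Choosing $n\leq(1+D_z+Y)^{1/2}<2n$ gives Eq.~(\ref{g}). If this $n$ exceeds
$\ell/2$, we use instead the best of the concentric lattice squares in $R_z$.
The second part of Eq.~(\ref{elem}) and the Cauchy--Schwarz inequality then
give $\sum|V|\leq C(\ell+D_z^{1/2})$, which again implies Eq.~(\ref{g}). The
dual circuit is built in the same way, and $Y_z$ is the sum of the two $Y$'s.

The circuits of adjacent cells intersect, because their interiors overlap and
neither contains the other. Chaining them along a long row of cells and
averaging shows that each component of $\ell\bE$ is at most
$\langle g_z\rangle$ in size. The same holds for $\ell\bJ$. Since
$\langle g_z^2\rangle\leq C(1+\ell^2|\bE||\bJ|)$, we obtain
\begin{equation}
|\bJ|\leq C(|\bE|+1/\ell),\qquad|\bE|\leq C(|\bJ|+1/\ell). \label{apriori}
\end{equation}
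Taking $\ell>\xi/2$ completes the proof of d).

Trapped charge can violate the usual maximum principle for $u$, but a weaker
form survives. Let $F$ be a finite connected set of bonds on whose sites
$u_-\leq u\leq u_+$. Call a site enclosed if every infinite path from it meets
$F$. {\em A bond with $VI>0$ between enclosed sites has both end potentials in
$[u_-,u_+]$.} Indeed, for $t\geq u_+$, every bond leaving the finite set of
enclosed sites with $u>t$ leads to a lower potential. None of these bonds
carries current inward, so none carries current at all. The case $t\leq u_-$ is
symmetric, and the dual statement holds for $\psi$. We refer to this as {\em
confinement}.

Now consider the block of cells with $|z-z_0|\leq m$, where $m\geq1$. For
$j\geq m$ put $G_j=\sum_{|z-z_0|=j}g_z$. The circuits of the cells with
$|z-z_0|=j$ form a connected set that encloses the block. By confinement, all
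dissipating bonds of the block have their potentials in one interval of length
$G_j$. The dual circuits of the same cells enclose a finite set of sites,
containing the block, across whose boundary $\sum|I|\leq G_j$. Inside this set,
the total current from $\{u>t\}$ to $\{u\leq t\}$ is a sum of non-negative
terms, and by charge conservation it is at most $G_j$. Integrating over $t$
shows that the power in the block is at most $G_j^2$. The best choice of
$j\in[m,2m)$ gives
\begin{equation}
\sum_{|z-z_0|\leq m}d_z\leq\frac1{m^2}\Big(\sum_{|z-z_0|\leq2m}g_z\Big)^2 .
\label{iso}
\end{equation}

Regard $f=d_z^{1/2}$ and $\phi=(1+Y_z)^{1/2}$ as step functions on the plane,
constant on unit squares. Write $[\,\cdot\,]_Q$ for the mean over a square $Q$,
and $aQ$ for its concentric dilation by $a$. Then
\begin{equation}
[f^2]_Q\leq C[f]_{2Q}^2+C[\phi^2]_{2Q}\quad\hbox{for all }Q. \label{rh}
\end{equation}
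Indeed, for squares of side at least 1, Eqs.~(\ref{g}) and (\ref{iso}) give
this with $14Q$ on the right. For smaller squares $\sup_Qf\leq9[f]_{3Q}$.
Subdividing $Q$ then replaces $14Q$ by $2Q$.

Gehring's lemma \cite{Gehring} states that Eq.~(\ref{rh}) implies
\[
[f^{2+2\eta}]_Q\leq C[f^2]_{2Q}^{1+\eta}+C[\phi^{2+2\eta}]_{2Q},
\]
where $\eta\in(0,1]$ and the new constant depend only on the constant in
Eq.~(\ref{rh}). We let $Q$ grow and apply the ergodic theorem. Together with
Eq.~(\ref{apriori}) this yields
\begin{equation}
\langle d_z^{1+\eta}\rangle\leq C,\qquad\langle g_z^2\rangle\leq C
\qquad\hbox{whenever }|\bE|\leq1/\ell. \label{ui}
\end{equation}

\medskip\noindent{\bf Bottlenecks:}
This section concerns percolation alone. Mark each bond with probability $q>0$,
independently of the other bonds and of its state. The marked bonds will later
be the weakest necks. For an annulus $A$, clusters will mean open clusters
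within $A$. We define two events:

${\cal F}(A)$: there are four site-disjoint crossings, not all in one cluster.

${\cal P}(A)$: there are two pairs of crossings, the members of a pair share no
marked bond, and no open path in $A$ joins one pair to the other.

On ${\cal F}$, two crossings in different clusters are separated by a closed
dual arm on either side. A third crossing completes the pattern in (P2), and
the fourth is disjoint from these five arms. By (P1)--(P3),
\begin{equation}
\Pr{\cal F}(A(r,R))\leq C(r/R)^{2+\theta},\qquad R\leq\xi. \label{six}
\end{equation}
We claim that ${\cal P}$ also has an exponent above 2. {\em There are an even
integer $\kappa$ and a radius $r_0=r_0(q)$ such that}
\begin{equation}
\Pr{\cal P}(A(r,\kappa r))\leq\kappa^{-2-\theta/2}
\qquad\hbox{for }r_0\leq r\leq\xi/\kappa. \label{pairs}
\end{equation}

We will use the following counting bound twice. Fix $r_1$ and $M$. Surround
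each site $x$ by the $m$ disjoint annuli $x+A(r_1\kappa^j,r_1\kappa^{j+1})$,
$j\geq0$, whose outer radius is at most $L\leq\xi$. Suppose that each annulus
carries an event, determined inside it, of probability at most
$\kappa^{-2-\theta/2}$. By independence, the probability that some site in a
given set of $CL^2$ sites sees the event in all but at most $M$ of its annuli
is at most
\begin{equation}
CL^2m^M\kappa^{-(2+\theta/2)(m-M)}\longrightarrow0\qquad(L\to\infty).
\label{count}
\end{equation}

To prove Eq.~(\ref{pairs}), let $A=A(r,\kappa r)$ and $A'=A(2r,\kappa r/2)$.
Choose $\kappa$ so large that the bound (\ref{six}) for $A'$ is at most
$\frac13\kappa^{-2-\theta/2}$, and that $A$ has a crossing with probability at
most $1/2$. In a cluster that crosses $A$, call a site a {\em cut site} if it
lies on all crossings of the cluster. Call a marked bond a {\em bottleneck} if
it does so. All crossings meet the bottlenecks in the same order and direction.
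By Menger's theorem, the cluster contains two crossings that share only cut
sites.

On ${\cal P}(A)$ each pair lies either in two different clusters or in one
cluster without bottlenecks. In the latter case, if the cluster has no cut site
in $A'$, it contains two site-disjoint crossings of $A'$. Thus, for any $M>2$,
${\cal P}(A)$ implies one of three events:

(i) ${\cal F}(A')$ occurs;

(ii) some crossing cluster has no bottleneck and more than $M$ cut sites;

(iii) some crossing cluster has at most $M$ cut sites, one of which is in $A'$.

For (ii) we modify the configuration locally. Fix a crossing $\gamma$ of the
cluster that touches the boundaries of $A$ only at its ends. Choose a cut site
$v$ other than these ends, which can be done in at least $M-2$ ways. Let $b$ be
the bond by which $\gamma$ enters $v$, and let $O$ be the set of sites joined
to the outer boundary within the cluster with $v$ removed. On any crossing of
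the cluster, the sites after $v$ are in $O$ and those before $v$ are not. Now
mark $b$, and close all other bonds at $v$ that do not lead into $O$.

The path $\gamma$ survives, and $b$ is a bottleneck of its new cluster. It is
the last one. For if $b'$ is a later marked bond of $\gamma$, some original
crossing avoided $b'$, and its part beyond $v$ is intact. So $v$ can be
recovered from the new configuration and the choice of one of its crossing
clusters. Only the four bonds at $v$ have changed, and the old configuration is
at most $C/q$ times as probable as the new one. By (P3) the mean number of
crossing clusters is at most 1. Summing over configurations and over $v$ gives
$(M-2)\Pr{\rm(ii)}\leq C/q$. We fix $M$ so that
$\Pr{\rm(ii)}\leq\frac13\kappa^{-2-\theta/2}$.

For (iii), let $v\in A'$ be a cut site of the cluster, and split at $v$ two
crossings that share only cut sites. Consider an annulus centered at $v$, of
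outer radius at most $r$, that contains no cut site of the cluster. It lies in
$A$, and the four halves give four site-disjoint crossings of it. No open path
in this annulus joins an inward half to an outward half, since that would
bypass $v$. Hence ${\cal F}$ occurs in all but at most $M$ of the annuli around
$v$. By Eqs.~(\ref{six}) and (\ref{count}), with $r_1=1$ and $L=r$,
$\Pr{\rm(iii)}\to0$ as $r\to\infty$. Taking $r_0$ large proves
Eq.~(\ref{pairs}).

\medskip\noindent{\bf Overloaded Junctions:}
We return to the steady states and consider
\begin{equation}
X=\overline{{\bf 1}_{\rm open}\,|V|\,(|I|-1)}\geq0,
\end{equation}
the power spent in necks by currents in excess of $I_*$. {\em For each
ensemble,}
\begin{equation}
\ell^2X\to0\quad\hbox{as }\ell\to\infty,\quad
\hbox{uniformly for }\xi\geq\ell,\ |\bE|\leq1/\ell. \label{excess}
\end{equation}

Fix $\delta>0$, and call a bond {\em overloaded} if $V\neq0$ and
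$|I|>1+\delta$. Mark a bond if its neck curve has $|V|\geq v_\delta$ whenever
$|I|\geq1+\delta$. By the definition of $I_*$, we can choose $v_\delta>0$ so
that this has probability $q>0$. Fix also $K<\infty$. Suppose that $g_0\leq K$
and that cell 0 contains an overloaded bond $b$. Let $x$ be an end of $b$, and
let $B$ be the box of radius $\ell/4$ around $x$. It lies inside both circuits
of cell 0.

Take a level $s$, not a value of $\psi$, between the values of $\psi$ on the
two sides of $b$. Orient along the current all bonds across which $\psi$ passes
$s$. At each site as many of them enter as leave. Along them $u$ never
increases, and across $b$ it strictly decreases. We can therefore follow them
forward from the head of $b$, and backward from its tail, without repeating a
bond or returning to $b$, until we reach the boundary of $B$. Erasing loops
gives a downstream path and an upstream path.

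Every step of these paths that changes $u$ is dissipative. By confinement, $u$
changes by at most $K$ along each path. A closed bond that carries current has
$|V|\geq1$, so each path contains at most $K$ closed bonds.

Since $b$ is overloaded, we can do this for two levels $s$ that differ by more
than $1+\delta$. A bond common to the two upstream paths then has
$|I|>1+\delta$. If it is open and marked, it has $|V|\geq v_\delta$. There are
thus at most $K/v_\delta$ such bonds, and likewise downstream.

Next take a level $t$, not a value of $u$, between the end potentials of $b$.
The dual construction gives two disjoint dual paths from the faces beside $b$
to the outside of $B$. Each crosses at most $K$ open bonds, and crosses only
bonds along which $u$ passes $t$. Joined across $b$, they cut $B$ in two. The
upstream paths have $u>t$ throughout and the downstream paths have $u<t$. So
they never cross this cut, and they lie on opposite sides of it.

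We have identified at most $M=6K+2K/v_\delta$ exceptional bonds. Take any
annulus in $B$, centered at $x$, that contains none of them. The upstream and
downstream paths give two pairs of crossings of it. The members of a pair share
no marked bond, and the pairs are separated by closed bonds. This is the event
${\cal P}$. Eqs.~(\ref{pairs}) and (\ref{count}), with $r_1=r_0$ and
$L=\ell/4$, show that the situation we supposed has probability tending to
zero as $\ell\to\infty$.

By Eq.~(\ref{ui}), $\Pr(g_0>K)\leq C/K^2$. As $K$ was arbitrary, the
probability $\pi_\ell$ that cell 0 contains an overloaded bond tends to zero,
uniformly in the stated range. An open bond always has $|V|(|I|-1)\leq VI$, and
it has $|V|(|I|-1)\leq\delta\,VI$ unless it is overloaded. H\"older's
inequality and Eq.~(\ref{ui}) now give
\[
\ell^2X\leq C\delta+C\pi_\ell^{\eta/(1+\eta)} .
\]
Letting $\ell\to\infty$ and then $\delta\to0$ proves Eq.~(\ref{excess}).

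\medskip\noindent{\bf Irrelevance of the Junction Characteristics:}
Consider two ensembles, 0 and 1, with the same barriers but different necks.
Give every bond an independent neck curve from each \cite{fnext}. For
$0<\lambda<1$, define a third ensemble by the neck potential
$w_\lambda=(1-\lambda)w_0+\lambda w_1$. It satisfies Eq.~(\ref{growth}) with
the larger of the two $\Lambda$'s. Its critical currents are the corresponding
averages, so by independence it too has $I_*=1$.

For $V>0$ every neck has $(1+V)/3\Lambda\leq I\leq\Lambda(1+V)$. Hence
$w_1\leq3\Lambda^2w_0$, and
\begin{equation}
W_\lambda(\bE)\leq(1+3\Lambda^2\lambda)W_0(\bE). \label{small}
\end{equation}
Now take a steady state of the $\lambda$ ensemble with mean field $\bE$. On a
neck, $w_\lambda(V)\leq VI$ and $w_0(V)\geq|V|$, so that
\[
w_1(V)-w_\lambda(V)=\frac{1-\lambda}{\lambda}\big[w_\lambda(V)-w_0(V)\big]
\leq\frac{|V|(|I|-1)}{\lambda}.
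\]
Using its voltages as a trial state for ensemble 1 gives
\begin{equation}
W_1(\bE)\leq W_\lambda(\bE)+X_\lambda/\lambda. \label{trial}
\end{equation}
For $|\bE|\leq1/\ell$, Eq.~(\ref{apriori}) gives
$W_0\leq\bE\cdot\bJ\leq C/\ell^2$. Eqs.~(\ref{small}) and (\ref{trial}) then
yield
\[
\ell^2(W_1-W_0)\leq C\lambda+\ell^2X_\lambda/\lambda .
\]
We let $\ell\to\infty$ at fixed $\lambda$, using Eq.~(\ref{excess}), and then
let $\lambda\to0$. Exchanging the two ensembles, we conclude that
\begin{equation}
\sup_{|\bE|\leq1/\ell}|W_1(\bE)-W_0(\bE)|=o(\ell^{-2}),
\qquad\hbox{uniformly for }\xi\geq\ell .
\end{equation}

Let $\ell$ be the largest power of two not exceeding $\min(\xi,1/|\bS|)$. It
diverges as $p\to1/2$ and $\bS\to0$. By Eq.~(\ref{stab}), changing the necks
changes $\bE_p(\bS)$ by $o(1/\ell)$. By Eq.~(\ref{dual}) the same is true of
changing the barriers, and any two ensembles are connected by one change of
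each kind. If $|\bS|>c/\xi$, then $o(1/\ell)$ is $o(|\bS|)$. If
$|\bS|\leq c/\xi$, the two characteristics coincide exactly, by d). This proves
c), and with it a) and b).

\medskip\noindent{\bf Critical Resistivity and Hall Voltage:}
We now restore units. Voltage probes sense the edge potentials $\mu$, so by
Eq.~(\ref{pot}) the measured field is
\begin{equation}
\bE_{\rm meas}=\bE+k\frac{h}{e^2}\,\bJ\times\hat{\bf z},
\end{equation}
where the sign of the last term follows that of the magnetic field. For $\bS$
along a lattice axis, mirror symmetry and uniqueness place $\bE$ and $\bJ$ on
that axis. The Hall voltage is then exactly linear and quantized, as SA found,
and Eq.~(\ref{main}) is a statement about the longitudinal curves. For $k=3$
the model thus reproduces all three observations of Ref.~\cite{Shahar}: the
reflected non-linear curves, the linear critical curve and the constant Hall
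slope.

The slope of the line of reflection is $\rho_c=V_*/I_*$. It equals $h/e^2$
precisely when
\begin{equation}
eV_*=(h/e)I_*,
\end{equation}
that is, when the least work needed to push an electron through a barrier
equals the least work needed to push a flux quantum across a neck. This
equality of two numbers is all that remains of the requirement that bosons and
vortices have the same dynamics. If it fails, the reflection symmetry persists
about a different line. This is compatible with Ref.~\cite{Shahar}, where the
curves were matched using the measured critical value of 23~k$\Omega$ rather
than $h/e^2\approx25.8$~k$\Omega$.

The symmetry is a critical phenomenon. For non-random junction curves, the
network at $p=1$ and at $p=0$ simply returns the unrelated neck and barrier
curves. Nor does it hold for arbitrary non-linear junctions. If all junctions
obey $|V|\propto|I|^a$ with one exponent $a\neq1$, then so does the network at
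every $p$, while the reflected curve has exponent $1/a$.

The thresholds need not be perfectly sharp, however. In our reduced units, a
leakage conductance $\epsilon$ across each barrier changes $W$ by at most
$\epsilon\overline{V^2}/2\leq C\epsilon$ for $|\bE|\leq1$. By Eq.~(\ref{stab})
it shifts the characteristic by $O(\sqrt\epsilon)$, and by duality so does a
resistance $\epsilon$ in series with each neck. Statements a)--c) then hold in
the window $\sqrt\epsilon\ll|\bS|\ll1$.

\medskip\noindent{\bf Summary:}
We have shown that charge-flux duality emerges, beyond linear response, at the
percolation transition of a puddle network with threshold junctions. This
settles the problem posed by SA for such junctions. It also shows that the
reflection symmetry close to the transition does not by itself imply identical
dynamics for bosons and vortices. The same equations describe an incoherent
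transition between two plateaus once the Hall current of the inert parent
liquid is subtracted \cite{SSS}, so the result applies there as well.

The result has limits. It assumes incoherent, independent junctions whose
thresholds are bounded away from zero, and it does not cover Luttinger liquid
point contacts or the phase coherent critical point. We have not bounded the
rate at which the symmetry is approached. Finally, if $p$ varies smoothly with
$\nu$, the pairing of $p$ with $1-p$ agrees with the law of corresponding states
to first order in $\nu-\nu_c$. The higher order asymmetry of the dual fillings
reported in Ref.~\cite{Shahar} depends on the function $p(\nu)$, which the
model does not determine.

\begin{thebibliography}{99}
\bibitem{fnxi} For $p<1/2$, $\xi$ is the smallest $n$ for which an $n\times n$
square has an open left-right path with probability below a fixed small
constant \cite{Kesten,Nolin}. We set $\xi(1/2)=\infty$.
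\bibitem{fnext} Letting trial fields depend on additional independent variables
does not change $W$. By convexity, averaging over those variables cannot raise
$\overline{w(V)}$.
\end{thebibliography}

\end{document}
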